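\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\md}{\ \ \text{mod}\ }

\begin{document}

\title[Higher Hasse polynomials]{Lie invariant Frobenius lifts and\\
higher Hasse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11G07, Secondary: 11F33}

\begin{abstract}
We give a short proof of Buium's theorem on Frobenius lifts, on affine elliptic
curves, that preserve the line of invariant $1$-forms mod $p^2$. Both the lift
and its eigenvalue are given by closed formulas. The proof works for all primes
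$p\geq 5$, all ordinary curves, and all moduli $p^m$. One further lemma shows
that the sections of order $2$ need not be removed from the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a non-zero invariant $1$-form on a complex elliptic curve and
let $\epsilon$ be the dual vector field. The Lie derivative of $\omega$ along a
vector field $g\epsilon$ is $dg$. So, even on an affine part of the curve, the
invariant vector fields are singled out by the vanishing of this Lie derivative.

In Buium's arithmetic analogue of differential calculus \cite{book}, Frobenius
lifts $\phi$ take the place of vector fields and $\phi^*/p$ takes the place of
the Lie derivative. Let $p\geq 5$, let $R$ be the Witt ring of an algebraically
closed field of characteristic $p$, and let $E$ be a smooth affine curve
$y^2=f(x)$ over $R$, where $f=x^3+ax+b$. Put $\omega=dx/y$ and let
$E^*\subset E$ be the open set where $y$ is invertible. A Frobenius lift $\phi$
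on the $p$-adic completion $\widehat{E}$, or on $\widehat{E^*}$, is called
{\it Lie invariant mod $p^m$} if
$$\frac{\phi^*}{p}\omega\equiv\lambda\omega\md p^m$$
for some constant $\lambda$, its {\it eigenvalue}.

Motivated by the arithmetic Euler top \cite{BP}, Buium showed in \cite{Bu} that
for $m=1$ such a lift exists on $\widehat{E}$ whenever $E$ is ordinary. His main
theorem \cite[Theorems 1.2 and 3.4]{Bu} concerns $m=2$. It produces such a lift
on $\widehat{E^*}$ when $p\geq 13$, $p\not\equiv 11$ mod $12$, and the
$j$-invariant mod $p$ avoids a certain finite set. It does so in families, the
eigenvalue being a $\delta$-modular function of a prescribed shape. He asks
whether the other primes, all ordinary $j$-invariants, and $\widehat{E}$ itself
can be allowed, and he leaves the case $m\geq 3$ open. We will prove:

\begin{theorem}\label{intro}
Let $p\geq 5$, let $E$ be ordinary, and let $m\geq 1$. Then $\widehat{E}$ has a
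Frobenius lift that is Lie invariant mod $p^m$, with eigenvalue
$\phi(H_{m-1}(a,b))/H_m(a,b)$. Here $H_m(a,b)$ is the coefficient of $x^{p^m-1}$
in $f^{(p^m-1)/2}$.
\end{theorem}

The version in families, which contains Buium's main theorem in full, is
Theorem \ref{modular}.

The proof in \cite{Bu} converts a differential equation for $\phi(x)$ into an
infinite linear recurrence, truncates the recurrence, and shows by a case
analysis on $p$ that a resulting determinant is non-zero. Our strategy rests
instead on two observations. First, flowing a Frobenius lift along
$pg\epsilon$ adds $dg$ to $\frac{\phi^*}{p}\omega$. So it is enough to show that
$\lambda\omega-\frac{\phi_0^*}{p}\omega$ is exact mod $p^m$ for the naive lift
$\phi_0(x)=x^p$. Second, $y^{p^m}$ behaves as a constant mod $p^m$, and
multiplying by it turns this form into $P_m\,dx$ for a polynomial $P_m$ of
degree less than $2p^m-1$. For $m=2$ it then remains to notice that $P_2$ is,
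mod $p$, a $p$-th power times the derivative $P_1$. The only other obstruction
to integrating $P_2$ is the coefficient of $x^{p^2-1}$, and this is removed by
the choice of $\lambda$.

The ingredients have a history. The polynomial $P_1$ and its primitive are used
in \cite{Bu} for $m=1$, and our Lemma \ref{poles} adapts the way in which
$1,x^p,x^{2p}$ are used there to cancel poles. Replacing $1/y$ by
$f^{(p^m-1)/2}$ is, for $m=1$, the classical computation of the Cartier
operator; for general $m$ these are the ``master polynomials'' of Varchenko and
Zudilin \cite{VZ}. Coefficients such as $H_m$ occur in Stienstra's work on
formal groups \cite{St}. The congruences between their ratios in Lemma
\ref{primitive} are of a known type going back to Dwork \cite{Dw}; see
\cite{Vl,VZ}. The induction in that lemma is close to the one in
\cite[\S 2]{Vl}, and the lemma may be regarded as an elementary case of the
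description of unit-root crystals by Katz \cite{Ka85} and Beukers--Vlasenko
\cite{BV}. The series in Lemma \ref{flow} is the usual Taylor series comparing
two Frobenius lifts; cf.\ \cite{Ka73}. What we add is the use of these devices
to construct Lie invariant lifts. No result of the papers just cited is used in
our proofs.

Section 2 fixes terminology, section 3 contains the statements, and section 4
the proofs.

\section{Main concepts}

The terminology is that of \cite{difmod,Bu}. Throughout, $p\geq 5$ is a prime
and a hat denotes $p$-adic completion.

\subsection{Frobenius lifts}
A ring endomorphism $\phi$ is a {\it Frobenius lift} if $\phi(u)\equiv u^p$ mod
$p$ for all $u$. We fix a $p$-torsion free, $p$-adically complete ring $S$ with
a Frobenius lift $\phi$; Frobenius lifts on $S$-algebras are required to extend
it. If $S$ is $R$ we use the Witt vector Frobenius. We will use two elementary
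facts, valid in any ring and for any derivation $d$:
\begin{equation}\label{facts}
u\equiv v\md p\ \Longrightarrow\ u^{p^{m-1}}\equiv v^{p^{m-1}}\md p^m;
\qquad d(u^{p^m})\equiv 0\md p^m.
\end{equation}

\subsection{$\delta$-modular functions}
Give the variables $z_4,z_6$ degrees $4,6$ and put $\Delta=4z_4^3+27z_6^2$. For
$m\geq 0$ define the {\it higher Hasse polynomial} $H_m\in\bZ[z_4,z_6]$ as the
coefficient of $x^{p^m-1}$ in $h_m:=(x^3+z_4x+z_6)^{(p^m-1)/2}$. Explicitly,
\begin{equation}\label{multinomial}
H_m=\sum_{2i+3j=n}\frac{n!}{(n-i-j)!\,i!\,j!}\,z_4^iz_6^j,
\qquad n=\frac{p^m-1}{2}.
\end{equation}
Thus $H_m$ is homogeneous of degree $p^m-1$, $H_0=1$, and $H:=H_1$ is the Hasse
polynomial. For $m=1$ the sum is non-empty and its coefficients are prime to
$p$, so $H\not\equiv 0$ mod $p$. Moreover,
\begin{equation}\label{modp}
H_{m+1}\equiv H\cdot H_m^p\md p.
\end{equation}
Indeed $h_{m+1}=h_1h_m^p$, the factor $h_m^p$ is a polynomial in $x^p$ mod $p$,
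and the only exponent $\equiv -1$ mod $p$ that can occur in $h_1$ is $p-1$,
because $\deg_x h_1<2p-1$.

For a homogeneous $\Sigma\in\bZ_{(p)}[z_4,z_6]$ with $\Sigma\not\equiv 0$ mod
$p$, set
$$M_\Sigma=\bZ_{(p)}[z_4,z_6,(\Delta\Sigma)^{-1}],\quad
M^1_\Sigma=M_\Sigma[z_4',z_6'],\quad
M^\infty_\Sigma=M_\Sigma[z_4',z_6',z_4'',z_6'',\dots].$$
The {\it universal Frobenius lift} on $\widehat{M^\infty_\Sigma}$ sends each
variable $z_k^{(r)}$ to $(z_k^{(r)})^p+pz_k^{(r+1)}$. Elements of
$\widehat{M^1_\Sigma}$ are {\it $\Sigma$-singular $\delta$-modular functions} of
order $1$. An element of $M^1_\Sigma$ has {\it weak weight} $w$ if it is
homogeneous of degree $w$ when $z_4',z_6'$ are given degrees $4p,6p$. It is
{\it quasi linear} and {\it tangential} if it lies in
$M_\Sigma+M_\Sigma\, pz_4'+M_\Sigma\, pz_6'$.

\subsection{Elliptic curves}
A pair $a,b\in S$ is {\it ordinary} if $\Delta(a,b)$ and $H(a,b)$ are units. By
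\eqref{modp} all the $H_m(a,b)$ are then units, and we set
\begin{equation}\label{lambda}
\lambda_m:=\frac{\phi(H_{m-1}(a,b))}{H_m(a,b)}\in S,\qquad m\geq 1.
\end{equation}
For such a pair let $f=x^3+ax+b$, let $E_{ab}$ be the smooth affine curve
$y^2=f$ over $S$, and let $E^*_{ab}$ be the open set where $y$ is invertible.
Write $A$ and $A^*$ for the $p$-adic completions of their coordinate rings.
Both are $p$-torsion free. The coordinate ring of $E_{ab}$ is free over $S[y]$,
so $A/p^m\subset A^*/p^m=(A/p^m)[1/y]$ and $A\subset A^*$.

For $B=A$ or $A^*$, the completed module of differentials of $B$ over $S$ is
free on $\omega=dx/y$. We have $du=\epsilon(u)\omega$, where $\epsilon$ is the
$S$-derivation of $B$ with $\epsilon x=y$ and $\epsilon y=f'/2$. A Frobenius
lift on $B$ kills differentials mod $p$, so $\frac{\phi^*}{p}\omega$ is defined.

\begin{definition}
A Frobenius lift $\phi$ on $B$ (equivalently, on $\widehat{E_{ab}}$ or
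$\widehat{E^*_{ab}}$) is {\it Lie invariant mod $p^m$ with eigenvalue
$\lambda\in S$} if $\frac{\phi^*}{p}\omega\equiv\lambda\omega$ mod $p^m$.
\end{definition}

A Frobenius lift on $A^*$ is determined by $\phi(x)$, which can be any element
$\equiv x^p$ mod $p$. Indeed, by Hensel's lemma,
$\phi(x)^3+\phi(a)\phi(x)+\phi(b)$ has a unique square root $\equiv y^p$ mod
$p$. We write $\phi_0$ for the lift with $\phi_0(x)=x^p$; it preserves $S[x]$.

When $S=\bS:=\widehat{M^\infty_H}$ and $(a,b)=(z_4,z_6)$, the two curves are
denoted by $E_{\bS}$ and $E^*_{\bS}$.

\section{Main results}

\begin{theorem}\label{main}
Let $a,b\in S$ be an ordinary pair and let $m\geq 1$.

1) There is a Frobenius lift on $\widehat{E^*_{ab}}$ that is Lie invariant mod
$p^m$ with eigenvalue $\lambda_m$.

2) The same is true on $\widehat{E_{ab}}$.
\end{theorem}

Taking $S=R$ gives Theorem \ref{intro}. Taking $S=\bS$ and $m=1$ gives
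\cite[Theorem 3.1]{Bu}, since $\lambda_1=H^{-1}$. For $m=2$ consider the
following element of $M^1_H$:
\begin{equation}\label{Lambda}
\Lambda:=\frac{2H^{p+1}-H_2}{H^{2p+2}}
\left(H(z_4^p,z_6^p)
+\Big(\frac{\partial H}{\partial z_4}\Big)^{p}pz_4'
+\Big(\frac{\partial H}{\partial z_6}\Big)^{p}pz_6'\right).
\end{equation}

\begin{theorem}\label{modular}
For every $p\geq 5$ the function $\Lambda$ is quasi linear, tangential, of weak
weight $1-p$, and congruent to $H^{-1}$ mod $p$. There is a Frobenius lift
$\Phi$ on $\widehat{E^*_{\bS}}$, extending the universal Frobenius lift on
$\bS$, that is Lie invariant mod $p^2$ with eigenvalue $\Lambda$. One can
choose $\Phi$ to be defined on all of $\widehat{E_{\bS}}$.
\end{theorem}

Theorem 3.4 of \cite{Bu} consists of the first two sentences of this statement,
for $p\geq 13$, $p\not\equiv 11$ mod $12$, for some
$\Lambda\in M^1_\Sigma$, and over $\widehat{M^\infty_\Sigma}$, where
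$\Sigma\not\equiv 0$ mod $p$ is some homogeneous multiple of $H$. So we obtain
that theorem with $\Sigma=H$; the extra factor of $\Sigma$ described in
\cite[Proposition 3.6]{Bu} is not needed.

An ordinary pair $a,b\in R$ defines a map $\bS\to R$, $z_4\mapsto a$,
$z_6\mapsto b$, commuting with the Frobenius lifts. Write $\Lambda(a,b)$ for the
image of $\Lambda$. Base change along this map gives:

\begin{corollary}
For every ordinary pair $a,b\in R$, the Frobenius lift induced by $\Phi$ is Lie
invariant mod $p^2$ with eigenvalue $\Lambda(a,b)$.
\end{corollary}

The eigenvalues at $j=0$ and $j=1728$ found in
\cite[Propositions 3.7 and 3.8]{Bu} can also be read off from our formula:

\begin{proposition}\label{special}
Let $\{k,l\}=\{4,6\}$ and $p\equiv 1$ mod $k$. For some $\gamma\in\bZ_{(p)}$ we
have, in $M^1_{z_kH}$,
$$\Lambda\equiv\frac{1-p\gamma}{H}\left(1-p\frac{z_k'}{kz_k^p}\right)
\md (p,z_l)^2.$$
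\end{proposition}

\begin{remark}
The lifts in Theorem \ref{main} depend on $m$. We do not claim that a single
lift serves for all $m$.
\end{remark}

\section{Proofs}

Fix an ordinary pair $a,b\in S$. From now on $h_m=f^{(p^m-1)/2}\in S[x]$, and we
abbreviate $H_m(a,b)$ to $H_m$. For $m\geq 1$ put
$$P_m:=\lambda_mh_m-x^{p-1}\phi_0(h_{m-1})\in S[x].$$

\begin{lemma}\label{primitive}
For every $m\geq 1$ there is $Q_m\in S[x]$ with $dQ_m/dx=P_m$. Moreover
$\lambda_{m+1}\equiv\lambda_m$ mod $p^m$.
\end{lemma}

\begin{proof}
A polynomial is a derivative in $S[x]$ if and only if, for every $k\geq 1$, its
coefficient of $x^{k-1}$ lies in $kS$. The coefficient of $x^{p^m-1}$ in $P_m$
is $\lambda_mH_m-\phi(H_{m-1})=0$, and
$\deg P_m\leq\frac32(p^m-1)<2p^m-1$. So the condition holds for $P_m$ when
$p^m\mid k$. For all other $k$ we have $p^{m-1}\in kS$. Hence it suffices to
show that $P_m$ is congruent to a derivative mod $p^{m-1}$. For $m=1$ there is
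nothing to show.

Suppose $Q_m$ exists, and put $w=h_1^{p^m}$. Then $h_{m+1}=wh_m$. By
\eqref{facts}, $dw/dx\equiv 0$ mod $p^m$ and
$$\phi_0(h_m)=\phi_0(h_1)^{p^{m-1}}\phi_0(h_{m-1})\equiv
w\,\phi_0(h_{m-1})\md p^m.$$
Therefore
$$P_{m+1}\equiv wP_m+(\lambda_{m+1}-\lambda_m)h_{m+1}
\equiv\frac{d}{dx}(wQ_m)+(\lambda_{m+1}-\lambda_m)h_{m+1}\md p^m.$$
Comparing coefficients of $x^{p^{m+1}-1}$ gives
$0\equiv(\lambda_{m+1}-\lambda_m)H_{m+1}$ mod $p^m$. Since $H_{m+1}$ is a unit,
$\lambda_{m+1}\equiv\lambda_m$ mod $p^m$. So $P_{m+1}$ is congruent to a
derivative mod $p^m$, which completes the induction.
\end{proof}

\begin{lemma}\label{flow}
Let $B=A$ or $A^*$, let $\psi$ be a Frobenius lift on $B$, and let $g\in B$.
Then
$$\psi_g(u):=\sum_{n\geq 0}\frac{p^n}{n!}\,g^n\,\psi(\epsilon^nu)$$
defines a Frobenius lift on $B$, and
$\frac{\psi_g^*}{p}\omega=\frac{\psi^*}{p}\omega+dg$.
\end{lemma}

\begin{proof}
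The numbers $p^n/n!$ tend to $0$ and lie in $p\bZ_{(p)}$ for $n\geq 1$. So the
series converges, and $\psi_g$ agrees with $\psi$ mod $p$ and on $S$. It is a
ring homomorphism by the Leibniz rule.

Write $\psi^*\omega=pr\omega$ with $r\in B$. The identity $d\psi(u)=\psi^*(du)$
says that $\epsilon(\psi(u))=pr\,\psi(\epsilon u)$. Using this to differentiate
the series term by term, we get
$$\epsilon(\psi_g(u))=p(\epsilon g+r)\,\psi_g(\epsilon u).$$
For $u=x$ this reads $d\psi_g(x)=p\,\psi_g(y)(dg+r\omega)$. Now divide by $p$
and by $\psi_g(y)$, which is a unit in $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 1)]
Put $q=p^m$ and $g=Q_m/y^q\in A^*$. Since $\omega=h_{m-1}\,dx/y^{q/p}$, the two
facts \eqref{facts} give
$$\frac{\phi_0^*}{p}\omega
=\frac{x^{p-1}\phi_0(h_{m-1})}{\phi_0(y)^{q/p}}\,dx
\equiv\frac{x^{p-1}\phi_0(h_{m-1})}{y^q}\,dx,
\qquad dg\equiv\frac{P_m}{y^q}\,dx\quad\md q.$$
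The sum of the two right hand sides is $\lambda_mh_m\,dx/y^q=\lambda_m\omega$.
By Lemma \ref{flow}, the lift $(\phi_0)_g$ is Lie invariant mod $q$ with
eigenvalue $\lambda_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
By \eqref{Lambda}, $\Lambda$ is quasi linear and tangential. Its two factors are
homogeneous of degrees $1-p^2$ and $p^2-p$, so it has weak weight $1-p$. By
\eqref{modp}, $H_2\equiv H^{p+1}$ mod $p$. This gives $\Lambda\equiv H^{-1}$ mod
$p$, and also
$$H_2(2H^{p+1}-H_2)=H^{2p+2}-(H_2-H^{p+1})^2\equiv H^{2p+2}\md p^2.$$
So the first factor is inverse to $H_2$ mod $p^2$. By Taylor's formula the
second factor is congruent mod $p^2$ to $H(z_4^p+pz_4',z_6^p+pz_6')=\phi(H)$.
Hence $\Lambda\equiv\lambda_2$ mod $p^2$, and $\Phi$ is provided by Theorem
\ref{main}, 1) with $S=\bS$ and $m=2$. The last sentence of the theorem follows
in the same way from Theorem \ref{main}, 2), proved below.
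\end{proof}

At this point the main theorem of \cite{Bu} is proved. It remains to pass from
$E^*$ to $E$, and to check Proposition \ref{special}.

\begin{lemma}\label{poles}
Let $q=p^m$. If $g\in A^*/q$ and $\epsilon g\in A/q$, then
$\epsilon g=\epsilon\tilde g$ for some $\tilde g\in A/q$.
\end{lemma}

\begin{proof}
Let $D=A/(q,y)=(S/q)[x]/(f)$. Since $\Delta(a,b)$ is a unit, $f'$ is a unit in
$D$. Also $1,x^q,x^{2q}$ is a basis of $D$ over $S/q$. Indeed, adjoin the roots
of $f$ to $S/p$ and let $V$ be their Vandermonde determinant, so that
$V^2=-\Delta(a,b)$. The determinant of $1,x^q,x^{2q}$ in the basis $1,x,x^2$
reduces mod $p$ to the unit $V^q/V$.

Write $g=u/y^k$ with $u\in A/q$. We use induction on $k$, the case $k=0$ being
trivial. From
$$y^{k+1}\epsilon g=y\,\epsilon u-kuf'/2$$
we see that $ku=0$ in $D$. So the image of $u$ in $D$ is
$s_0+s_1x^q+s_2x^{2q}$, where $s_i\in S/q$ and $ks_i=0$. Then
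$c:=(s_0+s_1x^q+s_2x^{2q})/y^k$ satisfies $\epsilon c=0$ in $A^*/q$, and
$y^{k-1}(g-c)\in A/q$. Replace $g$ by $g-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Since $E_{ab}$ is smooth and affine, $A$ has a Frobenius lift $\psi$. It extends
to $A^*$ because $\psi(y)\equiv y^p$ mod $p$. Write $\psi^*\omega=pr\omega$ with
$r\in A$, and let $\phi_1$ be the lift on $A^*$ obtained in part 1).

We claim that $\phi_1=\psi_g$ for some $g\in A^*$. It suffices to solve
$\phi_1(x)=\psi_g(x)$, that is,
$$g=\frac{1}{\psi(y)}\Bigg(\frac{\phi_1(x)-\psi(x)}{p}
-\sum_{n\geq 2}\frac{p^{n-1}}{n!}\,g^n\,\psi(\epsilon^nx)\Bigg).$$
As $p^{n-1}/n!\in p\bZ_{(p)}$ for $n\geq 2$, the right hand side is a $p$-adic
contraction of $A^*$ in the variable $g$. Its fixed point proves the claim.

By Lemma \ref{flow}, $r+\epsilon g\equiv\lambda_m$ mod $p^m$. So the class of
$\epsilon g$ lies in $A/p^m$, and Lemma \ref{poles} gives $\tilde g\in A$ with
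$r+\epsilon\tilde g\equiv\lambda_m$ mod $p^m$. By Lemma \ref{flow} for $B=A$,
the lift $\psi_{\tilde g}$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
Put $n=(p-1)/k$ and $J=(p,z_l)$. The degrees of $H$ and $H_2$ are divisible by
$k$, while $l$ is not. So neither polynomial has a term linear in $z_l$, and
$$H\equiv c_1z_k^n,\qquad H_2\equiv c_2z_k^{n(p+1)}\quad\md z_l^2$$
for some integers $c_1,c_2$. By \eqref{multinomial} and \eqref{modp},
$c_2\equiv c_1^2\not\equiv 0$ mod $p$. Since $\phi(z_l)\in J$ and
$n\equiv-1/k$ mod $p$,
$$\phi(H)\equiv c_1(z_k^p+pz_k')^n\equiv
c_1z_k^{np}\left(1-p\frac{z_k'}{kz_k^p}\right)\md J^2.$$
As $H_2\Lambda\equiv\phi(H)$ mod $p^2$, the result follows with
$1-p\gamma=c_1^2/c_2$.
\end{proof}

\end{document}
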